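\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{conj}{Conjecture}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{How badly can the fractional Brunn-Minkowski inequality fail?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For compact sets $A_1,\dots,A_m\subset\R^n$ and weights $\beta_S\ge0$ with $\sum_{S\ni i}\beta_S=1$ for every $i$, Bobkov, Madiman and Wang conjectured that
$$ \vol_n(A_1+\cdots+A_m)^{1/n}\ \ge\ \sum_S\beta_S\,\vol_n\Big(\sum_{i\in S}A_i\Big)^{1/n}. $$
This is known to be false. We prove that it holds up to an absolute constant, in every dimension and for all sets and weights. We also prove that the constant tends to $1$, uniformly in the dimension, when the subset sums are small compared with the right-hand side. For the Minkowski averages of a single set, we show that the best constant in the resulting approximate monotonicity is $(e\log 2)/2$, and that the volume can still decrease after about $n/9$ steps.
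\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper establishes a dimension-free form of the fractional Brunn-Minkowski inequality for arbitrary compact sets. Given nonempty compact sets $A_1,\dots,A_m\subset\R^n$ and a nonempty $S\subset[m]=\{1,\dots,m\}$, write
$$ v(S)=\vol_n\Big(\sum_{i\in S}A_i\Big)^{1/n}. $$
A family of weights $\beta_S\ge0$, indexed by the nonempty subsets of $[m]$, is a \emph{fractional packing} if $\sum_{S\ni i}\beta_S\le1$ for every $i$. It is a \emph{fractional partition} if equality holds for every $i$. We set
$$ \sigma=\sum_S\beta_S\,v(S). $$
For an ordinary partition, the Brunn-Minkowski inequality says that $v([m])\ge\sigma$. Bobkov, Madiman and Wang proposed the following extension.

\begin{conj}[\cite{BMW11}]\label{conj}
For all nonempty compact sets $A_1,\dots,A_m\subset\R^n$ and every fractional partition, $v([m])\ge\sigma$.
\end{conj}

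The analogous statement for entropy powers is a theorem \cite{MG19}, which contains the monotonicity of entropy in the central limit theorem \cite{ABBN04}. In the same way, Conjecture~\ref{conj} would imply that the Minkowski averages
$$ A(k)=\frac1k A[k],\qquad\text{where } A[k]=\{a_1+\cdots+a_k: a_1,\dots,a_k\in A\}, $$
of a compact set $A$ have nondecreasing volume.

The conjecture holds for convex sets \cite{BMW11} and in dimension $1$ \cite{BM24}. However, Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ16} showed that even its consequence for Minkowski averages fails when $n\ge12$. Fradelizi, L\'angi and Zvavitch \cite{FLZ22} then disproved Conjecture~\ref{conj} for $n\ge7$. The closest earlier positive result for general sets is due to Barthe and Madiman \cite{BM24}. Extending \cite{GMR10,FMMZ18}, they proved the inequality with all the exponents $1/n$ removed.

We show that the exponent can be kept, at the price of a constant that depends on nothing.

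\begin{thm}\label{thm:main}
For all $n,m\ge1$, all nonempty compact sets $A_1,\dots,A_m\subset\R^n$ and every fractional packing $\beta$,
$$ \vol_n(A_1+\cdots+A_m)^{1/n}\ \ge\ \frac1{96}\sum_S\beta_S\,\vol_n\Big(\sum_{i\in S}A_i\Big)^{1/n}. $$
\end{thm}

Moreover, the conjecture is asymptotically correct unless a single subset sum is comparable to $\sigma$.

\begin{thm}\label{thm:small}
There is an absolute constant $C$ with the following property. In the setting of Theorem~\ref{thm:main}, let $0<\delta\le1$ and suppose that $v(S)\le\delta\sigma$ whenever $\beta_S>0$. Then
$$ v([m])\ge(1-C\delta^{1/5})\,\sigma. $$
\end{thm}

These theorems are of most interest when the sets $S$ overlap heavily. For example, index the $A_i$ by the points of a projective plane of order $q$, and suppose that the sum along each line has volume $1$. Any two lines meet, so the Brunn-Minkowski inequality cannot combine even two of these hypotheses. With weight $1/(q+1)$ on each line, the inequality of \cite{BM24} bounds the volume of the total sum from below by about $q$. Theorem~\ref{thm:small} gives $((1-o(1))q)^n$ as $q\to\infty$, uniformly in $n$. Equal balls show that this is asymptotically sharp.

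For Minkowski averages we can say exactly how much monotonicity survives in high dimension.

\begin{thm}\label{thm:avg}
Let $A\subset\R^n$ be compact, let $1\le k\le l$ be integers, and write $l/k=q+\theta$ with $q$ an integer and $0\le\theta<1$. Then
$$ \vol_n(A(l))^{1/n}\ \ge\ \frac{q^{1-\theta}(q+1)^{\theta}}{q+\theta}\,\vol_n(A(k))^{1/n}\ \ge\ \frac{e\log2}{2}\,\vol_n(A(k))^{1/n}. $$
For each $k$ and $l$, the first factor is the best one valid in all dimensions. The constant $(e\log2)/2=0.942\ldots$ is the best one valid for all $n$ and all $k\le l$.
\end{thm}

Finally, we consider how late a decrease can occur. By \cite{FMMZ18}, for each $k\ge2$ the volume can drop between $A(k)$ and $A(k+1)$, with a construction that needs dimension of order $k\log k$. For star-shaped sets, \cite{FLZ22} shows that there is no drop once $k\ge(n-1)(n-2)$. We observe that a dimension linear in $k$ already allows a drop.

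\begin{thm}\label{thm:late}
If $k\ge100$ and $n\ge9k+12$, there is a compact star-shaped set $A\subset\R^n$ with $\vol_n(A(k+1))<\vol_n(A(k))$.
\end{thm}

The obstacle to proving Theorem~\ref{thm:main} is that adding two overlapping subset sums uses some summands twice, and a second copy of a nonconvex set can increase the volume by an arbitrarily large factor. We therefore allow random multiplicities, and study the largest expected log-volume attainable with given mean multiplicities. This is a concave function. It may be far larger than $\log v([m])$, but we obtain an inequality in which it appears on both sides and cancels.

Our tools are the Brunn-Minkowski inequality and the inequalities of Pl\"unnecke and Ruzsa. Using the latter to bound volumes of sums from below goes back to Ruzsa; see \cite{Ruz97}. The concave function just described and the Poisson process of Section~\ref{sec:small} are borrowed from submodular optimization \cite{CCPV07}, although log-volume is not submodular.

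Section~\ref{sec:tools} collects the estimates used throughout. Theorems~\ref{thm:main} and~\ref{thm:small} are proved in Sections~\ref{sec:main} and~\ref{sec:small}, and the two results on averages in Section~\ref{sec:avg}. We end with a few remarks.

\section{The behavior of volume when summands are added}
\label{sec:tools}

Fix $h>0$. Call a set \emph{cubical} if it is a nonempty finite union of cubes $z+[0,h]^n$ with $z\in h\Z^n$. Replace each given compact set by the union of the cubes that meet it. As $h\to0$, the volume of every fixed Minkowski sum converges to its original value, by compactness. It is therefore enough to prove the inequalities of Theorems~\ref{thm:main}--\ref{thm:avg} for cubical sets. (In Theorem~\ref{thm:small} we may assume $\sigma>0$, and the hypothesis then persists with $2\delta$ in place of $\delta$.) From now on the $A_i$ are cubical.

We use two classical results, both recalled in \cite[Section 4]{GMR10}. Let $K,B,B_1,\dots,B_r$ be nonempty finite subsets of an abelian group, and let $|\cdot|$ denote cardinality. Ruzsa \cite{Ruz89} proved that some nonempty $K'\subset K$ satisfies
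\begin{equation}\label{ruzsa}
\frac{|K'+B_1+\cdots+B_r|}{|K'|}\le\prod_{j=1}^r\frac{|K+B_j|}{|K|}.
\end{equation}
Pl\"unnecke's inequality \cite{Plu70} states that for $1\le r\le k$, some nonempty $K'\subset K$ satisfies
\begin{equation}\label{plunnecke}
\frac{|K'+B[k]|}{|K'|}\le\left(\frac{|K+B[r]|}{|K|}\right)^{k/r}.
\end{equation}
Both hold for cubical sets, with volume in place of cardinality and with $K'$ cubical. Indeed, if $K=K_0+[0,h]^n$ with $K_0\subset h\Z^n$, and $B$ is cubical or equal to $\{0\}$, then
$$ K+B=K_0+(B\cap h\Z^n)+[0,h]^n. $$
So each volume involved is $h^n$ times the cardinality of the corresponding finite sumset.

A \emph{multiset} is a vector $D\in\Z_{\ge0}^m$. Put
$$ A_D=\sum_{i=1}^m A_i[D_i],\qquad v(D)=\vol_n(A_D)^{1/n},\qquad F(D)=\log v(D), $$
where $A_i[0]=\{0\}$. We identify subsets of $[m]$ with their indicator vectors. Thus $U+T$ counts the elements of $U\cap T$ twice, while $U\cup T$ counts them once. We write $D|_U$ for the multiset that equals $D$ on $U$ and vanishes elsewhere.

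The function $F$ is nondecreasing and $F(0)=-\infty$. There is a number $M$, depending on the sets, such that
\begin{equation}\label{bounds}
-M\le F(D)\le M+\log\|D\|_1\qquad(D\ne0).
\end{equation}
The Brunn-Minkowski inequality gives $v(D+E)\ge v(D)+v(E)$. In particular,
\begin{equation}\label{scale}
F(\lambda D)\ge F(D)+\log\lambda\qquad(\lambda=1,2,\dots).
\end{equation}
For $X\ne0$, the effect of one more copy of $A_i$ is measured by
$$ \kappa_i(X)=F(X+\{i\})-F(X)\ge0. $$

\begin{lem}\label{lem:tools}
For all multisets $X,Y,E$ with $X\ne0$,
\begin{align}
F(Y+E)&\le F(Y+X)+\sum_iE_i\,\kappa_i(X),\label{exch1}\\
F(Y+E)&\le F(Y+X)+F(X+E)-F(X),\label{exch2}\\
\log\Big(1+\frac{v(E)}{v(X)}\Big)&\le\sum_iE_i\,\kappa_i(X).\label{iso}
\end{align}
\end{lem}

\begin{proof}
Apply \eqref{ruzsa} with $K=A_X$, taking as summands $A_Y$ and $E_i$ copies of each $A_i$. The set $K'+A_{Y+E}$ contains a translate of $A_{Y+E}$, and $\vol_n(K')\le\vol_n(A_X)$. This gives \eqref{exch1}. Taking the two summands $A_Y$ and $A_E$ gives \eqref{exch2} in the same way. For \eqref{iso}, take only the $E_i$ copies of each $A_i$, and use the Brunn-Minkowski inequality:
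$$ \frac{\vol_n(K'+A_E)^{1/n}}{\vol_n(K')^{1/n}}\ge1+\frac{v(E)}{\vol_n(K')^{1/n}}\ge1+\frac{v(E)}{v(X)}. $$
\end{proof}

We refer to an application of \eqref{exch1} or \eqref{exch2} as \emph{exchanging $E$ for $X$}. The cost of an exchange does not depend on $Y$.

Let $T(s)$ be a random subset of $[m]$ that contains each index independently with probability $s$. For nonempty $U\subset[m]$, define
$$ f_U(s)=\E F(U\cup T(s)),\qquad 0\le s\le1. $$
This is a nondecreasing polynomial, with $f_U(0)=F(U)$ and $f_U(1)=F([m])$. Differentiating one coordinate at a time gives the Margulis-Russo formula
\begin{equation}\label{russo}
f_U'(s)=\sum_{i\notin U}\E\,\kappa_i\big(U\cup(T(s)\setminus\{i\})\big).
\end{equation}

\section{The behavior of general subset sums}
\label{sec:main}

This section contains the proof of Theorem~\ref{thm:main}. Fix a nonzero fractional packing $\beta$. The main step is the following estimate.

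\begin{lem}\label{lem:key}
Let $0<p\le1/2$ and $w>0$, and set $H_U=f_U(2p)+wf_U'(p)$. Then
$$ \sum_U\beta_U\,v(U)\,e^{-H_U}\le\frac{2(3+w)}{w}. $$
\end{lem}

\begin{proof}
Since $H_U\ge F(U)$, the left-hand side is at most $\sum_U\beta_U\le m$. We may therefore assume that $wm>1$.

On the convex set $\Omega=\{x\in[0,\infty)^m:\|x\|_1\ge1\}$, define
$$ g(x)=\sup\big\{\E F(D):\ D\text{ is a random multiset with }\E D_i\le x_i\text{ for all }i\big\}. $$
By \eqref{bounds} and Jensen's inequality, $g(x)\le M+\log\|x\|_1$. Taking $D=\{i\}$ with probability $x_i/\|x\|_1$ shows that $g(x)\ge-M$. The function $g$ is nondecreasing, and it is concave because distributions can be mixed. By \eqref{scale},
\begin{equation}\label{gscale}
g(\lambda x)\ge g(x)+\log\lambda\qquad(\lambda=1,2,\dots).
\end{equation}

We claim that for every nonempty $U\subset[m]$,
\begin{equation}\label{claim}
g(w\one)\le g\big((3+w)\one_U\big)+H_U-F(U),
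\end{equation}
where $\one=(1,\dots,1)$. Let $D$ be any multiset, and let $T_1,T_2$ be disjoint subsets of $[m]\setminus U$. By \eqref{exch1}, we may exchange the part of $D$ outside $U\cup T_1$ for $U+T_1$, and then exchange $D|_{T_1}$ for $U+T_2$. This gives
$$ F(D)\le F(D|_U+2U+T_1+T_2)+\sum_{i\notin U\cup T_1}D_i\,\kappa_i(U+T_1)+\sum_{i\in T_1}D_i\,\kappa_i(U+T_2). $$
Next we exchange $T_1+T_2$ for $U$, using \eqref{exch2}:
$$ F(D|_U+2U+T_1+T_2)\le F(D|_U+3U)+F(U+T_1+T_2)-F(U). $$

Now let $D$ be random with $\E D_i\le w$ for all $i$. Independently of $D$, and independently for each $i\notin U$, put $i$ in $T_1$, in $T_2$, or in neither, with probabilities $p$, $p$ and $1-2p$. By \eqref{russo}, the two sums above have expectations at most $w(1-p)f_U'(p)$ and $wpf_U'(p)$. Also,
$$ \E F(U+T_1+T_2)=f_U(2p),\qquad \E F(D|_U+3U)\le g\big((3+w)\one_U\big). $$
Taking the supremum over $D$ proves \eqref{claim}.

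Since $wm>1$, the point $w\one$ is interior to $\Omega$. So $g$ has a supergradient $\pi$ there:
$$ g(x)\le g(w\one)+\langle\pi,x-w\one\rangle\qquad(x\in\Omega). $$
Write $\pi(U)=\sum_{i\in U}\pi_i$. Monotonicity of $g$ gives $\pi_i\ge0$, and \eqref{gscale} with $\lambda=2$ gives $\pi([m])>0$. For each positive integer $\lambda$, \eqref{claim} and \eqref{gscale} yield
\begin{align*}
g(w\one)+\log\lambda&\le g\big(\lambda(3+w)\one_U\big)+H_U-F(U)\\
&\le g(w\one)+\lambda(3+w)\pi(U)-w\pi([m])+H_U-F(U).
\end{align*}
The term $g(w\one)$ cancels. Choose $\lambda=\lceil e^{H_U-F(U)}\rceil$, which is at most $2e^{H_U}/v(U)$. Then $w\pi([m])\le\lambda(3+w)\pi(U)$, and hence
$$ v(U)e^{-H_U}\le\frac{2(3+w)}{w}\cdot\frac{\pi(U)}{\pi([m])}. $$
Multiply by $\beta_U$ and sum. The packing condition gives $\sum_U\beta_U\pi(U)\le\pi([m])$, which completes the proof.
\end{proof}

Now set
\begin{equation}\label{deff}
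f(s)=\frac1\sigma\sum_U\beta_U\,v(U)\,f_U(s).
\end{equation}
Since $f(1)=\log v([m])$, Theorem~\ref{thm:main} is the case $s=1$ of the next statement. Smaller values of $s$ will be needed in Section~\ref{sec:small}.

\begin{prop}\label{prop}
For $0<s\le1$, one has $e^{f(s)}\ge s\sigma/96$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key} and Jensen's inequality, for all $0<p\le1/2$ and $w>0$,
\begin{equation}\label{jensen}
\sigma\le\frac{2(3+w)}{w}\exp\big(f(2p)+wf'(p)\big).
\end{equation}
Let $t$ minimize $f(u)-\log u$ over $u\in(0,s]$. The minimum exists because this function tends to $+\infty$ as $u\to0$. Then
$$ f(t/2)-f(t/4)\le f(t)-f(t/4)\le\log4, $$
so there is $p\in[t/4,t/2]$ with $f'(p)\le(4\log4)/t$. Use this $p$ and $w=t/6$ in \eqref{jensen}. Since $f(2p)\le f(t)$, we obtain
$$ \sigma\le38\cdot4^{2/3}\,\frac{e^{f(t)}}{t}\le96\,\frac{e^{f(s)}}{s}. $$
\end{proof}

\section{The behavior of small subset sums}
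\label{sec:small}

We turn to Theorem~\ref{thm:small}. We introduce a number $\gamma$, the largest gain in log-volume that the given subset sums can obtain from a few additional summands. We then construct a random multiset with few repetitions whose expected log-volume is at least about $\log\sigma+\gamma$, and at most about $F([m])+\gamma$. We need no bound on $\gamma$, since it cancels.

By enlarging $C$, we may assume that $\delta$ is smaller than a suitable absolute constant. Put $\eps=\sqrt{2\delta}$. All implied constants below are absolute.

\medskip\noindent
{\bf Step 1: Normalization.}
Dilate the sets so that $\sigma=1$. Let the $j$th \emph{class} consist of the sets $S$ with $\beta_S>0$ and $2^{-j-1}<v(S)\le2^{-j}$. Let $\mu_j$ be the sum of $\beta_Sv(S)$ over this class. Only classes with $2^{-j}\le\eps^2$ occur.

Discard every class with $\mu_j\le2^{-j/2}$. This reduces $\sigma$ by at most $4\eps$. In each remaining class, the sets containing a given index $i$ contribute at most $2^{-j}\le\eps\mu_j$ to $\mu_j$. Dilate again so that $\sigma=1$ for the remaining packing. Then $v(S)\le2\delta=\eps^2$ on its support. It now suffices to prove that
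\begin{equation}\label{goal}
F([m])\ge-O\big(\sqrt\eps\,\log(1/\eps)\big),
\end{equation}
and we may assume that $F([m])\le0$.

Let $\nu$ be the probability distribution $\nu(S)=\beta_Sv(S)$. Choose a class with probability equal to its $\nu$-mass. Then choose $U_0,U_1,U_2$ independently from $\nu$ conditioned on that class. Each $U_a$ has law $\nu$, and $v(U_a)\le2v(U_0)$. For all $i$ and all $a\ne b$, the construction and the packing condition give
\begin{equation}\label{marg1}
\PP(i\in U_b\mid U_a)\le\eps,\qquad \E\,\frac{\one_{\{i\in U_a\}}}{v(U_a)}\le1.
\end{equation}
Consequently,
\begin{equation}\label{marg2}
\E\,\frac{\one_{\{i\in U_a\}}}{v(U_0)}\le2,\qquad \E\,\frac{\one_{\{i\in U_a\cap U_b\}}}{v(U_0)}\le2\eps.
\end{equation}

Let $f$ be the function \eqref{deff} for the remaining packing. By Proposition~\ref{prop}, $\log(s/96)\le f(s)\le0$. So we can fix $\tau\in[\sqrt\eps,2\sqrt\eps]$ with
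\begin{equation}\label{slope}
f'(\tau)\le\frac{\log(96/\sqrt\eps)}{\sqrt\eps}.
\end{equation}

Put $\eta=50\sqrt\eps$. Call a random pair $(U,Z)$ \emph{admissible} if $U$ has law $\nu$ and $Z$ is a multiset with $\E[Z_i/v(U)]\le\eta$ for all $i$. Define
$$ \gamma=\sup\big\{\E[F(U+Z)-F(U)]:\ (U,Z)\text{ admissible}\big\}. $$
By \eqref{bounds}, $\gamma$ is finite.

\medskip\noindent
{\bf Step 2: A large sum with few repetitions.}
Take an admissible pair $(U,Z)$ for which $G=F(U+Z)-F(U)$ has mean $\gamma_0\ge\gamma-\eps$. Put $b=\eps^2e^{\gamma_0}$.

For a fixed $X\ne0$, apply \eqref{iso} with $E=U+Z$ and divide by $v(U)$. For $c>0$ the function $t\mapsto t^{-1}\log(1+ct)$ is decreasing, and $v(U)\le\eps^2$. Therefore
$$ \sum_i\frac{(U+Z)_i}{v(U)}\,\kappa_i(X)\ge\frac1{\eps^2}\log\Big(1+\frac{\eps^2e^G}{v(X)}\Big). $$
Take expectations, using \eqref{marg1} and the convexity of $t\mapsto\log(1+e^t)$. This gives
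\begin{equation}\label{drift}
\sum_i\kappa_i(X)\ge\frac1{(1+\eta)\eps^2}\log\big(1+be^{-F(X)}\big)\qquad(X\ne0).
\end{equation}

Let $Y=\lceil\eps^2/v(U)\rceil\,(U+Z)$. By \eqref{scale} and \eqref{marg1},
$$ \E F(Y)\ge\log b,\qquad \E Y_i\le2\eps^2(1+\eta)\le4\eps^2. $$
Let $P(s)$ be a multiset whose coordinates are independent Poisson processes of rate $1$, independent of $Y$. The function $\varphi(s)=\E F(Y+P(s))$ has derivative $\E\sum_i\kappa_i(Y+P(s))$. The differentiation is justified by \eqref{bounds}. Put $z=e^\varphi/b\ge1$. By \eqref{drift} and Jensen's inequality,
$$ \frac{z'}{z}\ge\frac{\log(1+1/z)}{(1+\eta)\eps^2}\ge\frac1{(1+\eta)\eps^2(1+z)}. $$
Thus $(z+\log z)'\ge(1-\eta)/\eps^2$, and $z(\eps)+\log z(\eps)\ge(1-\eta)/\eps$. Either $z(\eps)\ge1/\eps$, or $\log z(\eps)\le\log(1/\eps)\le\eta/\eps$. In both cases $z(\eps)\ge(1-2\eta)/\eps$, that is,
\begin{equation}\label{phi}
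\varphi(\eps)\ge\gamma_0+\log\big((1-2\eta)\eps\big).
\end{equation}

Let $k=\lfloor(1-2\tau)/\eps\rfloor$. Independently of $Y$, we construct multisets $P^1,\dots,P^k$, each distributed as $P(\eps)$, and sets $T_1,T_2$, each distributed as $T(\tau)$, so that all $k+2$ supports are pairwise disjoint. This can be done independently at each index $i$, because $k(1-e^{-\eps})+2\tau\le1$. Let $R$ be the union of the supports of the $P^j$, and define the multiset $D$ by
$$ R+D=\sum_{j=1}^k(Y+P^j). $$
The sets $R,T_1,T_2$ are pairwise disjoint. The variable $D_i$ is independent of $T_1\setminus\{i\}$ and $T_2\setminus\{i\}$, and
\begin{equation}\label{Dsmall}
\E D_i\le4k\eps^2+k(\eps-1+e^{-\eps})\le5\eps.
\end{equation}
The Brunn-Minkowski and arithmetic-geometric mean inequalities give
$$ F(R+D)\ge\log k+\frac1k\sum_{j=1}^kF(Y+P^j). $$
Together with \eqref{phi}, this yields
\begin{equation}\label{lower}
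\E F(R+D)\ge\gamma-O(\sqrt\eps).
\end{equation}

\medskip\noindent
{\bf Step 3: Removing the repetitions.}
Take $(U_0,U_1,U_2)$ as in Step 1, independent of everything in Step 2. Put
$$ X_1=U_1\cup T_1,\qquad X_2=U_2\cup T_2,\qquad R'=R\setminus(U_0\cup U_1), $$
$$ E=D+\big(R\cap(U_0\cup U_1)\big),\qquad E'=D|_{X_2}+2U_2. $$
Then $R+D=R'+E$. Since $R$ is disjoint from $T_2$, we have $E|_{X_2}+X_2\le T_2+E'$. Use \eqref{exch1} to exchange the part of $E$ outside $X_2$ for $X_2$, and then the part of $E'$ outside $X_1$ for $X_1$:
\begin{equation}\label{twoex}
F(R+D)\le F\big(R'+T_2+X_1+E'|_{X_1}\big)+\sum_{i\notin X_2}E_i\,\kappa_i(X_2)+\sum_{i\notin X_1}E_i'\,\kappa_i(X_1).
\end{equation}

Conditionally on $U_2$ and $T_2\setminus\{i\}$, the mean of $E_i$ is at most $7\eps$, by \eqref{marg1} and \eqref{Dsmall}. The same holds for $E_i'$, conditionally on $U_1$ and $T_1\setminus\{i\}$. By \eqref{russo}, each of the two sums in \eqref{twoex} therefore has expectation at most $7\eps f'(\tau)$.

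For the remaining term, write
$$ R'+T_2+X_1+E'|_{X_1}=W+Z',\qquad\text{where } W=(R'\cup T_2\cup X_1)\setminus U_0. $$
Since $U_0+W$ is a subset of $[m]$, exchanging $W$ for $U_0$ by \eqref{exch2} gives
\begin{equation}\label{last}
F(W+Z')\le F(U_0+Z')-F(U_0)+F([m]).
\end{equation}

We check that $(U_0,Z')$ is admissible. The set $R'$ is disjoint from $T_2$, $X_1$ and $U_0$. Also $X_1\cap T_2=U_1\cap T_2$ and $X_1\cap X_2\subset U_1\cup U_2$. Hence
$$ Z'\le D|_{U_1}+D|_{U_2}+2(U_2\cap X_1)+(U_1\cap T_2)+(U_0\cap X_1)+(U_0\cap T_2). $$
The triple $(D,T_1,T_2)$ is independent of $(U_0,U_1,U_2)$, so \eqref{marg2} and \eqref{Dsmall} give
$$ \E\,\frac{Z'_i}{v(U_0)}\le20\eps+2(2\eps+2\tau)+2\tau+(2\eps+2\tau)+2\tau=26\eps+10\tau\le\eta. $$
Thus $\E[F(U_0+Z')-F(U_0)]\le\gamma$. Taking expectations in \eqref{twoex} and \eqref{last}, we get
$$ \E F(R+D)\le\gamma+F([m])+14\eps f'(\tau). $$
Comparison with \eqref{lower}, together with \eqref{slope}, proves \eqref{goal}. Since $\sqrt\eps\log(1/\eps)=O(\delta^{1/5})$, Theorem~\ref{thm:small} follows. \qed

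\section{The behavior of Minkowski averages}
\label{sec:avg}

When all the summands are equal, we can use \eqref{plunnecke} directly, and the argument is much shorter.

\medskip\noindent
{\bf Proof of Theorem \ref{thm:avg}.}
We may assume that $A$ is cubical. Write $l=qk+r$, so that $\theta=r/k$, and put $a_j=\vol_n(A[j])^{1/n}$. The Brunn-Minkowski inequality gives $a_{qk}\ge qa_k$, which settles the case $r=0$.

If $r\ge1$, apply \eqref{plunnecke} with $K=A[qk]$ and $B=A$. By the Brunn-Minkowski inequality again,
$$ \Big(\frac{a_l}{a_{qk}}\Big)^{1/\theta}\ge\frac{\vol_n(K'+A[k])^{1/n}}{\vol_n(K')^{1/n}}\ge1+\frac{a_k}{a_{qk}}. $$
Therefore
$$ a_l\ge a_{qk}^{1-\theta}(a_{qk}+a_k)^\theta\ge q^{1-\theta}(q+1)^\theta a_k. $$
Dividing by $l=(q+\theta)k$ gives the first inequality.

With $x=1/q$, the factor in that inequality equals $(1+x)^\theta/(1+\theta x)$, which is nonincreasing in $x$. So it is at least $2^\theta/(1+\theta)$. The minimum of this last expression is $(e\log2)/2$, attained when $1+\theta=1/\log2$.

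For sharpness we use the sets of \cite{FMMZ16,FMMZ18}. Write $\R^n=(\R^d)^k$, and let $A$ be the union of the unit cubes $[0,1]^d$ in the $k$ coordinate subspaces. Then $A[l]$ is the union of the boxes $\prod_j[0,l_j]^d$ over all nonnegative integers with $l_1+\cdots+l_k=l$. At most $2^l$ of these boxes have positive volume, and $\prod_jl_j\le q^{k-r}(q+1)^r$. Hence
$$ a_k=1,\qquad a_l\le2^{l/n}q^{1-\theta}(q+1)^\theta. $$
Letting $d\to\infty$ shows that the first factor is optimal. Letting $l/k\to1/\log2$ then shows that the second is optimal too. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:late}.}
Taking a product with a unit cube does not change the volumes of the averages, so we may assume that $n=9k+12$. We use the union of two cubes from \cite{FMMZ16}, but with very unequal dimensions. Let $d=9k+1$ and
$$ A=\big([0,1]^{11}\times\{0\}\big)\cup\big(\{0\}\times[0,1]^{d}\big). $$
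This set is star-shaped, and $A[l]=\bigcup_{j=0}^l[0,j]^{11}\times[0,l-j]^d$. Thus $\vol_n(A(l))=V(l)$, where
$$ V(x)=x^{-n}\sum_{j\ge1}c_j(x-j)_+^d,\qquad c_j=j^{11}-(j-1)^{11}. $$
Differentiation gives
$$ x^{n+1}V'(x)=\sum_{j\ge1}c_j(x-j)_+^{9k}(jn-11x). $$

Let $k\le x\le k+1$. Then $jn-11x\le(9j-11)k+12j$ and $(x-j)_+^{9k}\le e^{-9(j-1)}(x-1)^{9k}$. The numbers $u_j=c_je^{-9(j-1)}$ satisfy
$$ u_2<0.25263,\qquad u_3<0.00267,\qquad u_j<8\cdot10^{-6}\cdot500^{4-j}\quad(j\ge4). $$
Hence $\sum_{j\ge2}(9j-11)u_j<1.812$ and $\sum_{j\ge2}12ju_j<6.2$. For $k\ge100$ it follows that
$$ \frac{x^{n+1}V'(x)}{(x-1)^{9k}}\le(12-2k)+1.812k+6.2<0. $$
So $V(k+1)<V(k)$. \qed

\section{Discussion}

\begin{enumerate}
\item Theorem~\ref{thm:main} has a dual form, which says that the subset sums of any family of compact sets are dominated by those of a family of balls. By linear programming duality, the maximum of $\sigma$ over all fractional packings equals the minimum of $\sum_ir_i$ over all $r_i\ge0$ with $\sum_{i\in S}r_i\ge v(S)$ for every $S$. (See the appendix of \cite{BM24} for this duality.) So there are Euclidean balls $B_1,\dots,B_m$, possibly of radius zero, such that
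$$ \vol_n\Big(\sum_{i\in S}A_i\Big)\le\vol_n\Big(\sum_{i\in S}B_i\Big)\ \text{ for all }S,\qquad \vol_n\Big(\sum_{i=1}^mB_i\Big)\le96^n\,\vol_n\Big(\sum_{i=1}^mA_i\Big). $$

\item There is also a probabilistic form. If a random set $S\subset[m]$ contains each index with probability at most $p$, then $\E\,v(S)\le96\,p\,v([m])$. No independence is required. This is Theorem~\ref{thm:main} with $\beta_U=\PP(S=U)/p$.

\item We have not determined the best constant in Theorem~\ref{thm:main}, but it is strictly smaller than the constant for averages. Following the construction in \cite{FLZ22}, take $A_1=[0,1]^d\times\{0\}$, $A_2=\{0\}\times[0,1]^d$ and $A_3=4A_1\cup4A_2$ in $\R^{2d}$, with weight $1/2$ on each pair. Then $\sigma=5/2$, while $v([3])=(2\cdot5^d-1)^{1/(2d)}\to\sqrt5$. The best constant therefore lies between $1/96$ and $2/\sqrt5=0.894\ldots$.

\item The proofs of our lower bounds do not distinguish between dimensions. In particular, they do not decide whether Conjecture~\ref{conj} holds with constant $1$ when $2\le n\le6$.
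\end{enumerate}

\end{document}
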